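\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\DD}{\mathcal D}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sg}{\operatorname{sg}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Aut}{\operatorname{Aut}}
\begin{document}
\title{Cubulations, state sums, congruences and the phase factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K31, 57Q15; Secondary 57R56, 37B51, 19A22}

\begin{abstract}
We determine which invariants of closed oriented manifolds of dimension $2\le n\le 7$, with values in a number field, are computed by a finite local state sum on sufficiently subdivided cubulations. They are the invariants which are computable in the limit and which, at almost every prime $p$, are integral and satisfy one congruence for each free action of a $p$-group. We deduce that the Reshetikhin--Turaev invariant of every modular category is such a state sum, up to a power of its framing anomaly. This power can be removed if and only if the two Gauss sums of the category agree. In dimension 4 a single state sum distinguishes all smooth manifolds with finite fundamental group.
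\end{abstract}
\maketitle

\section{Introduction and statement of results}

\subsection{Outline}
Funar \cite{F} studied cubulations modulo bubble moves, the cubical counterparts of Pachner's moves \cite{P}, with an application in mind. The Turaev--Viro state sum of a unitary modular category gives only the squared modulus of the Reshetikhin--Turaev invariant (see \cite{Tu}). He suggested that state sums on cubulations might retain more, for instance the phase. The combinatorial part of this programme is now complete. His conjecture that bubble classes correspond to bordism classes of immersions was proved for surfaces in \cite{F2}, and in general by Adiprasito and Liu \cite{AL}. This paper concerns the remaining part.

\begin{problem}
Which invariants of manifolds are given by state sums on cubulations? Are the Reshetikhin--Turaev invariants, with their phase, among them?
\end{problem}

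We solve this problem for state sums which are required to take the right value once the cubes have been subdivided finely enough. Apart from computability, the only obstruction is arithmetic. A local sum on a covering space is congruent to a power of the sum on the base, and there are finer congruences of the same kind. Conversely these congruences suffice to build a state sum.

Our negative results apply in particular to state sums invariant under bubble moves. The sums we construct are not claimed to have this invariance. They have finitely many colours and weights, and their value is eventually exact, but the amount of subdivision needed depends on the cubulation.

The state sums of spherical fusion categories give the Reshetikhin--Turaev invariants of Drinfeld centres \cite{TV}. To reach other modular categories, Bauer, Eisert and Wille \cite{BEW} proposed weights depending on the whole star of a vertex, as ours do. They imposed invariance under local moves and reported no example. Our construction rests on the simulation of Turing machines by tilings, due to Wang and Berger \cite{Be}. That method was used to characterize entropies \cite{HM} and numbers of periodic points \cite{JV} of subshifts of finite type. The arithmetic is that of the Burnside ring and of Witt vectors \cite{tD,DS}.

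\subsection{State sums and covering congruences}
Manifolds are oriented, PL, of dimension $n\ge2$, and closed unless a boundary is mentioned. Isomorphisms, coverings and group actions preserve orientation. Cubulations are the combinatorial ones of \cite{F}. We call their $n$-cells \emph{cubes} and their $(n-1)$-cells \emph{facets}. The \emph{degree} of a cubulation is the largest number of cubes at a vertex. A vertex is \emph{simple} if its link is the boundary of a simplex.

Dividing each cube of $C$ into $k^n$ equal cubes gives a cubulation $kC$. Dividing each simplex of a triangulation $S$ into $n+1$ cubes gives a cubulation $C(S)$, in which the barycentres of the $n$-simplices are simple vertices. For $n\le7$ there is a constant $\Delta_n$ such that every $n$-manifold has a cubulation $C(S)$ of degree at most $\Delta_n$. Indeed these manifolds are smoothable, and smooth manifolds have triangulations with bounded vertex degrees (see \cite{CT,Bo}).

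A \emph{frame} is an isometry from $[0,1]^n$ onto a cube. Fix a finite set of colours, and call a colouring of the frames a \emph{state}. Let $N_1(v)$ be the star of the vertex $v$, and let $N_{r+1}(v)$ be the union of the stars of the vertices of $N_r(v)$. A \emph{state sum} is an expression
\[
Z(C)=\sum_{\text{states }s}\ \prod_{\text{vertices }v} w\bigl(N_r(v),v,s|_{N_r(v)}\bigr),
\]
where $r$ is fixed and $w$ is a complex function of the isomorphism type, with finite support. The Turaev--Viro, Dijkgraaf--Witten and Crane--Yetter sums have this form on cubulations of bounded degree, if one evaluates them on the barycentric subdivision.

Let $f$ be an invariant of connected $n$-manifolds with values in a number field $K\subset\mathbf C$. It is \emph{limit computable} if some algorithm, given a triangulation of $M$, prints an infinite sequence in $K$ which is eventually equal to $f(M)$.

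Given a prime $p$ and an embedding of $K$ in a finite unramified extension of $\mathbf Q_p$, we write $\OO$ for the ring of integers of this extension and $\sigma$ for its Frobenius automorphism. For a group $H$ of order $p^i$ put $\sigma_H=\sigma^i$. We say that $f$ satisfies the \emph{covering congruences} if there is a nonzero multiple $N$ of the discriminant of $K$ with the following two properties. First, $f$ takes values in $R=\OO_K[1/N]$. Second, for every $p\nmid N$, every such embedding, and every free action of a finite $p$-group $P$ on a connected manifold $M$,
\begin{equation}\label{cong}
\sum_{g\in P}\sigma_{\langle g\rangle}\,f\bigl(M/\langle g\rangle\bigr)\ \in\ |P|\,\OO .
\end{equation}
For $P=\mathbf Z/p$ this says that $f(M)\equiv f(M/P)^p \pmod p$.

\begin{theorem}\label{main}
Let $2\le n\le7$ and $\Delta\ge\Delta_n$. For an invariant $f$ of connected $n$-manifolds with values in a number field, the following are equivalent.
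\begin{enumerate}
\item There is a state sum $Z$ such that, for every $M$ and every cubulation $C=C(S)$ of $M$ of degree at most $\Delta$, we have $Z(kC)=f(M)$ for all large $k$.
\item There is a state sum with this property for all cubulations $C$ of degree at most $\Delta$ which have a simple vertex.
\item The invariant $f$ is limit computable and satisfies the covering congruences.
\end{enumerate}
The implication $(3)\Rightarrow(2)$ holds for all $n\ge2$ and all $\Delta$.
\end{theorem}

The cubulations $kC(S)$ of a given manifold are mappable, hence bubble equivalent by \cite[Theorem 1.5]{F}. So a sum which is invariant under bubble moves defines an invariant satisfying (1). Any cubulation acquires a simple vertex after one bubble move $b_1$. This hypothesis cannot be dropped from (2); see Remark \ref{tori}.

\subsection{The phase factor}
Let $\mathcal C$ be a modular category over $\mathbf C$, whose simple objects $a$ have dimensions $d_a$ and twists $\theta_a$. Its Gauss sums are $\gamma_\pm=\sum_a d_a^2\theta_a^{\pm1}$. Choose a square root $\DD$ of the positive number $\sum_a d_a^2=\gamma_+\gamma_-$. The \emph{anomaly} $\kappa=\gamma_+/\DD$ is a root of unity (see \cite{BK}). If $M$ is obtained by surgery on a framed link $L$ with $j$ components, its Reshetikhin--Turaev invariant is
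\[
\tau(M)=\DD^{-1-j}\,\kappa^{-\sg(L)}\,\langle L\rangle .
\]
Here $\sg$ denotes the signature, and $\langle L\rangle$ is the evaluation of $L$ with the Kirby colour $\sum_a d_a\,a$ on each component. We extend $\tau$ multiplicatively to disconnected manifolds.

\begin{theorem}\label{rt}
Let $\mathcal C$ be any modular category and let $\Delta\ge\Delta_3$.
\begin{enumerate}
\item There is a state sum $Z$ with the following property. For every cubulation $C$ of a connected $3$-manifold $M$, of degree at most $\Delta$ and with a simple vertex, there is an integer $e$ such that $Z(kC)=\kappa^{e}\tau(M)$ for all large $k$.
\item The invariant $\tau$ itself satisfies the conditions of Theorem \ref{main} if and only if $\gamma_+=\gamma_-$.
\end{enumerate}
\end{theorem}

The number $\kappa^e\tau(M)$ is the invariant of $M$ with a suitable 2-framing. Thus a state sum recovers the phase, in a framing determined by the cubulation. For $SU(2)$ at a positive level one has $\gamma_+\ne\gamma_-$, so no state sum gives the phase in the canonical framing. On the other hand $\gamma_+=\gamma_-$ holds for many categories which are not Drinfeld centres. Suitable powers of the Fibonacci category are examples, since its Witt class has infinite order \cite{DMNO}.

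The proof consists in checking the covering congruences. For $SU(2)$, the corresponding congruence modulo $p$ is due to Gilmer \cite{G}.

\subsection{What state sums distinguish}
Semisimple oriented field theories do not detect exotic smooth structures on 4-manifolds \cite{Re}. H\"ohn \cite{Ho} recently gave a state sum, invariant under Pachner moves, which distinguishes a non-orientable exotic pair of Kreck. After subdivision much more is possible.

\begin{corollary}\label{four}
There is an integer-valued invariant of $4$-manifolds which satisfies the conditions of Theorem \ref{main} and which determines every connected $4$-manifold with finite fundamental group up to diffeomorphism.
\end{corollary}

In dimension 3 the congruences prevent a classification. Write $M_\phi$ for the mapping torus of a homeomorphism $\phi$ of a connected surface.

\begin{corollary}\label{hempel}
Let $f$ be a $K$-valued invariant of $3$-manifolds satisfying the conditions of Theorem \ref{main}. If $\phi$ has finite order $m$ prime to the discriminant of $K$, then $f(M_{\phi^a})=f(M_\phi)$ for all $a$ prime to $m$.
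\end{corollary}

These are Hempel's pairs \cite{He}. They include non-homeomorphic manifolds for every large prime $m$, so no such $f$ is a complete invariant.

\section{The necessity of the congruences}

\subsection{The Burnside ring}
Fix $p$, $\OO$ and a finite $p$-group $P$. Let $G(P)$ be the ring of conjugation invariant functions $x=(x_H)$ from the subgroups of $P$ to $\OO$. Let $A(P)$ be the $\OO$-span of the functions $H\mapsto|Y^H|$, where $Y$ is a finite $P$-set. This is a closed subring. As $G(P)$ is finite over $A(P)$, we have $A(P)^\times=A(P)\cap G(P)^\times$.

All components of an element $x\in A(P)$ are congruent modulo $p$. Moreover, counting the orbits of $W_H=N_P(H)/H$ on $Y^H$ gives
\begin{equation}\label{burn}
\sum_{g\in W_H}x_{\langle H,g\rangle}\in|W_H|\,\OO\qquad\text{for all }H\le P .
\end{equation}

A \emph{weighted $P$-set} is a finite $P$-set with an invariant function whose values are roots of unity in $\OO$ of order prime to $p$. The total weights of its fixed sets form an element of $A(P)$. Finite sums of such roots of unity are dense in $\OO$. Hence these elements are dense in $A(P)$.

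\begin{lemma}\label{polya}
Let $X$ be a finite $P$-set with stabilizers $P_x$, and let $u\colon X\to\OO$ be invariant. Then the function
\[
H\longmapsto\sigma_H\sum_{x\in X^H}u(x)^{[P_x:H]}
\]
belongs to $A(P)$.
\end{lemma}

\begin{proof}
We may assume that $X=P/Q$. By continuity we may also assume that $u=\sum_{i\in I}\zeta_i$ is a finite sum of roots of unity of order prime to $p$. Give $y\in I^Q$ the weight $\prod_{g\in Q}\zeta_{y(g)}$. For $H\le Q$ the $H$-fixed points have total weight
\[
\Bigl(\sum_i\zeta_i^{|H|}\Bigr)^{[Q:H]}=\sigma_H(u)^{[Q:H]}.
\]
So our function comes from the weighted set $P\times_Q I^Q$.
\end{proof}

We will need one special case. Put $\nu_0=1$ and $\nu_i=p^i-p^{i-1}$ for $i\ge1$. For a square matrix $B$ over $\OO$ and $q=p^j$,
\begin{equation}\label{neck}
\sum_{i=0}^{j}\nu_i\,\sigma^i\tr\bigl(B^{q/p^i}\bigr)\in q\,\OO .
\end{equation}
To see this, let $X$ be the set of maps from $\mathbf Z/q$ to the index set of $B$, and let $u(x)$ be the product of the entries of $B$ along one minimal period of $x$. Then apply the lemma and (\ref{burn}) with $H=1$.

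\subsection{The implication $(1)\Rightarrow(3)$}
The weights generate a finitely generated $K$-algebra, which has a $K$-homomorphism to $\overline{\mathbf Q}$. This homomorphism preserves the identities $Z(kC)=f(M)$. So we may assume that the weights lie in $\OO_L[1/N]$, where $L\supset K$ is a number field whose discriminant divides $N$. Then $f$ takes values in $\OO_K[1/N]$. It is limit computable, because Pachner moves let us find a cubulation $C(S)$ of degree at most $\Delta$, and we can then compute $Z(kC(S))$ for $k=1,2,\dots$

Let a $p$-group $P$, with $p\nmid N$, act freely on $M$. Enlarge $\OO$ so that the given embedding extends to $L$. Choose a cubulation $C(S)$ of $M/P$ of degree at most $\Delta$, and let $C$ be its lift to $M$. For large $k$ we have $Z(kC/H)=f(M/H)$ for all $H\le P$, and the coverings $kC\to kC/H$ are isomorphisms on the neighbourhoods $N_r(v)$.

Let $X$ be the set of states of $kC$. The states of $kC/H$ form the subset $X^H$. If $u(x)$ is the weight of $x$ as a state of $kC/P_x$, then its weight as a state of $kC/H$ is $u(x)^{[P_x:H]}$. By Lemma \ref{polya} the function $H\mapsto\sigma_Hf(M/H)$ lies in $A(P)$. Now (\ref{burn}) with $H=1$ is (\ref{cong}). \qed

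\begin{remark}\label{tori}
Suppose that $Z(kC)=f(T^n)$ for large $k$, for every rectangular torus $C$. Let $C_a$ be the torus with sides $ab,b,\dots,b$, where $b$ is large compared with $r$. It is the quotient of $pC_a$ by $(\mathbf Z/p)^n$. The argument above gives $Z(C_a)\equiv f(T^n)$ modulo all large primes which split completely in $L$, so $Z(C_a)=f(T^n)$. But $Z(C_a)=\tr B^a$ for a transfer matrix $B$, which forces $f(T^n)$ to be a nonnegative integer. The constant invariant $-1$ satisfies (3), so the simple vertex is needed in (2).
\end{remark}

\section{The construction of state sums}

\subsection{The end of the proof of Theorem \ref{main}}
Since $(2)\Rightarrow(1)$ is clear, it remains to prove $(3)\Rightarrow(2)$. We will write $f$ as a weighted count of the coverings from a cubulation to smaller ones. Then we show that such a count is a state sum.

Quotients of cubulations need not be cubulations, so we work with a larger class. A \emph{paving} is a manifold obtained by gluing the facets of finitely many unit cubes in pairs, in such a way that no face is identified with itself by a nontrivial symmetry. Cubes around a face are counted with multiplicity, and $|D|$ is the number of cubes of $D$. Coverings of pavings are isometric on cubes. A paving is \emph{primitive} if it is not of the form $kD$ with $k\ge2$.

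The \emph{valence} of a codimension 2 face is the number of cubes around it. A \emph{wall system} is a set of facets, called walls, which satisfies one of two conditions at each codimension 2 face. Either all facets around this face are walls, or its valence is 4 and the facet opposite to a wall is again a wall. For example the facets of $kD$ which lie in facets of $D$ form a wall system.

\begin{proposition}\label{grid}
Let $X$ be a connected paving with a simple vertex.
\begin{enumerate}
\item A wall system cuts $X$ into rectangular boxes, glued facet to facet. No face of a box is identified with itself by a nontrivial symmetry.
\item There is exactly one way of writing $X=kD$ with $D$ primitive. If $X\to X'$ is a covering, then $X$ is primitive if and only if $X'$ is.
\end{enumerate}
\end{proposition}

Let $\PP$ be a set of representatives for the isomorphism classes of connected primitive pavings of degree at most $\Delta$ with a simple vertex. By Proposition \ref{grid} it is closed, up to isomorphism, under quotients by free groups of automorphisms. So the covering congruences make sense for a function on $\PP$, for actions by automorphisms. We may assume that $N$ is divisible by $(2^nn!\Delta)!$.

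\begin{proposition}\label{invert}
Let $F\colon\PP\to R$ be limit computable and satisfy the covering congruences. Then there is a limit computable function $c\colon\PP\to R$ such that, for all $D\in\PP$,
\begin{equation}\label{ghost}
F(D)=\sum_{D_0\in\PP}\ \sum_{\text{coverings }\pi\colon D\to D_0}c(D_0)^{\deg\pi}.
\end{equation}
\end{proposition}

\begin{proposition}\label{machine}
For every limit computable $c\colon\PP\to R$ there is a state sum $Z$ such that, for each $D\in\PP$ and all large $k$, the number $Z(kD)$ equals the right-hand side of (\ref{ghost}).
\end{proposition}

Apply these propositions to the function $F$ induced by $f$. A cubulation $C$ as in (2) is $aD$ for some $D\in\PP$, and $kC=(ka)D$. This proves Theorem \ref{main}.

\subsection{The proof of Proposition \ref{grid}}
For a frame $\phi$ let $\phi_a^-$ and $\phi_a^+$ be its facets $x_a=0$ and $x_a=1$. Let $t_a\phi$ be the frame obtained by translating $\phi$ across $\phi_a^+$. Each $t_a$ is a permutation of the finite set of frames. For $a\ne b$ the definition of a wall system implies:
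\begin{itemize}
\item[(a)] $\phi_a^\pm$ is a wall if and only if $(t_b\phi)_a^\pm$ is a wall;
\item[(b)] $t_at_b\phi=t_bt_a\phi$, unless both $\phi_a^+$ and $\phi_b^+$ are walls.
\end{itemize}

Call $\phi$ a \emph{corner} if all $\phi_a^-$ are walls. A frame based at a simple vertex is a corner, since all valences there are 3. For a corner $\phi$ let $k_a\ge1$ be the least integer such that $(t_a^{k_a}\phi)_a^-$ is a wall. By (a) and (b) the frames $t_1^{x_1}\cdots t_n^{x_n}\phi$, with $0\le x_a<k_a$, define a combinatorial map from the box $\prod_a[0,k_a]$ to $X$. The walls pull back exactly to the boundary of the box. Across each facet of the box we find another corner, and by (a) and (b) its box is attached along the whole facet. Hence the boxes cover $X$. A box is recovered from any of its frames by moving back to the walls. So two boxes which share a cube differ by an isometry.

Suppose that a face $E$ of a box, possibly the box itself, is identified with itself by a symmetry $g$. Then $g$ is the holonomy of a closed gallery of cubes around the centre $x$ of $E$. The link of $x$ is a sphere, so this gallery is a product of loops around codimension 2 faces of $X$ through $x$. If such a face has valence 4, its holonomy is trivial. Otherwise it lies in a codimension 2 face of a box, which contains $E$, and its holonomy fixes $E$ pointwise because $X$ is a paving. Thus $g=1$, which proves (1).

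For (2), develop galleries into the standard cubulation of $\mathbf R^n$, starting with a frame based at a simple vertex, which is sent to the origin. A codimension 2 face of valence other than 4, at the end of a gallery, develops into a subspace $\{x_a=\alpha,\ x_b=\beta\}$. Let $k(X)$ be the greatest common divisor of all integers $\alpha,\beta$ obtained in this way.

If $X=kD$, then all these faces lie in the codimension 2 skeleton of $D$, and the simple vertex is a vertex of $D$. So $k$ divides $k(X)$. Also the facets of $D$ are the parts of $X$ which develop into the hyperplanes $x_a\in k\mathbf Z$, so $D$ is determined by $k$.

Conversely let $k$ divide $k(X)$. The holonomy of a closed gallery sends the origin to a developed simple vertex, which lies in $k\mathbf Z^n$. Hence it preserves the family of hyperplanes $x_a\in k\mathbf Z$. The facets which develop into these hyperplanes form a wall system, and (1) gives $X=kD$.

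It follows that $k(X)\ne0$, and that $D$ is primitive exactly when $k=k(X)$. Finally $k(X)$ is unchanged under coverings, since galleries lift and valences are preserved. \qed

\subsection{The proof of Proposition \ref{invert}}
This is the usual passage from ghost components to Witt components (compare \cite{DS}). The terms of (\ref{ghost}) with $D_0=D$ add up to $|\Aut D|\,c(D)$. So (\ref{ghost}) defines $c(D)\in K$ by induction on $|D|$, from finitely many values of $F$. In particular $c$ is limit computable. We prove by the same induction that $c(D)\in R$.

Let $p\nmid N$ and let $P$ be a Sylow $p$-subgroup of $\Aut D$. An element of $P$ which fixes a point permutes the frames of the cubes containing it. There are at most $2^nn!\Delta<p$ such frames. So the element fixes a frame, and is the identity. Thus $P$ acts freely.

Let $F'$ be the function on $\PP$ defined by the right-hand side of (\ref{ghost}), keeping only the pavings $D_0$ with fewer than $|D|$ cubes. Apply Lemma \ref{polya} to the set of coverings $\pi$ from $D$ to these pavings, with $u(\pi)=c(D_0)^{\deg\pi/|P_\pi|}$. We find that $F'$ satisfies (\ref{cong}) for the action of $P$ on $D$. So does $F-F'$, which vanishes on $D/\langle g\rangle$ for $g\ne1$. Therefore
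\[
|\Aut D|\,c(D)=F(D)-F'(D)\in|P|\,\OO .
\]
Hence $c(D)$ is integral at every prime not dividing $N$. \qed

\subsection{The proof of Proposition \ref{machine}}
A \emph{table} of a paving consists of a numbering of its cubes, a positive frame in each cube, and the resulting list of gluing maps. We represent each member of $\PP$ by its lexicographically first table. A \emph{name} is a word which encodes a table $D_0$ and the number $i$ of one of its cubes.

\smallskip
\emph{A machine producing $c$.} We use nondeterministic Turing machines whose transitions have weights. The weight of a run is the product of the weights of its transitions. Let $\beta_1,\dots,\beta_d$ be a $\mathbf Z$-basis of $\OO_K$. From the table of $D_0\in\PP$ one can compute a sequence $c_0=0,c_1,c_2,\dots$ in $R$ which is eventually equal to $c(D_0)$.

The machine guesses $s\ge1$ and computes $c_s-c_{s-1}$. It writes this number as a sum of terms $\pm\beta_jN^{-e}$, using the empty sum for zero, and guesses one term. It then makes one transition of weight $\pm\beta_j$ and $e$ transitions of weight $1/N$, and accepts. All other transitions have weight 1. On input $D_0$ there are finitely many accepting runs, and their total weight is $c(D_0)$.

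\smallskip
A state will have five layers. Each layer puts boundedly many bits on each frame, and each rule below can be checked in a neighbourhood $N_2(v)$. A violation of a rule has weight zero, and so does a neighbourhood with more than $2^n\Delta$ cubes at some vertex. We describe the states of $X=kD$ which obey the rules.

\smallskip
\emph{Layer 1: walls.} This layer is a wall system. By Proposition \ref{grid} it cuts $X$ into boxes. For a frame $\phi$, let $x_a(\phi)\ge1$ be the position of its cube in its box, counted along the $a$-th axis of $\phi$.

\smallskip
\emph{Layer 2: diagonals.} Each frame has a bit $\delta(\phi)$. If at least one of $\phi_1^-,\phi_2^-$ is a wall, we require that $\delta(\phi)=1$ exactly when both are. The same rule applies to $\phi_1^+,\phi_2^+$. If neither $\phi_1^+$ nor $\phi_2^+$ is a wall, we require that $\delta(t_1t_2\phi)=\delta(\phi)$.

The first and third rules force $\delta(\phi)=1$ exactly when $x_1(\phi)=x_2(\phi)$. The second rule then says that all sides of a box are equal. Adjacent boxes have the same side, as $n\ge2$. So the first two layers amount to a way of writing $X=k'D'$.

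\smallskip
\emph{Layer 3: frames and records.} Each cube has a preferred positive frame and a record. Across a facet which is not a wall, the preferred frames are parallel and the records are equal. Thus each box has a preferred frame and a record. The record lists the $2n$ gluing maps of the box, written in preferred frames. It also lists the number of cubes, at most $\Delta$, at each of the $2^n$ vertices of the box. These entries are checked at the walls and at the corners.

\smallskip
\emph{Layer 4: words.} Each frame has a letter $\ell(\phi)$, which depends only on its cube and on its oriented first axis. We require that $\ell(t_2\phi)=\ell(\phi)$ if $\phi_2^+$ is not a wall. If $\delta(\phi)=1$, we require that exchanging the first two axes of $\phi$ does not change the letter. The first rule attaches a word of length $k'$ to each of the $2n$ directions in a box. The second says that perpendicular directions have the same word. Hence each box has a single word $\omega$, so far arbitrary, and $\ell(\phi)=\omega(x_1(\phi))$.

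A letter has $2n+1$ tracks. Track $0$ belongs to the box, and the other tracks belong to its facets, numbered by the preferred frame. On each track a blank may be followed only by blanks. If $\phi_2^+$ lies in the facet $j$ of its box, we require that track $j$ of $\ell(\phi)$ equal track $0$ of $\ell(t_2\phi)$. Since $x_1(t_2\phi)=x_1(\phi)$, each box holds copies of the tracks $0$ of its neighbours.

\smallskip
\emph{Layer 5: computations.} Each box carries the space-time diagram of a run of a fixed machine. In the preferred frame, $x_1$ is the position on the tape and $x_2$ is the time. The diagram is constant in the other directions. The initial tape is $\omega$, and the initial internal state contains the record. The run must stay in the box and accept, after which the rows repeat. The weight of a transition is counted once, in the slice $x_3=\dots=x_n=1$, at the origin of the preferred frame of the cube where it occurs.

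The machine first makes the following deterministic checks.
\begin{itemize}
\item Track $0$ is a name $(D_0,i)$.
\item The table $D_0$ is connected and oriented, identifies no face with itself nontrivially, is not a proper subdivision, and is first in its isomorphism class.
\item The other tracks are the names of the corresponding neighbours of the cube $i$ in $D_0$, and the record is that of this cube.
\end{itemize}
If a check fails it rejects. Otherwise it accepts if $i\ne1$, and runs the machine producing $c(D_0)$ if $i=1$.

\smallskip
We now evaluate the sum. In a state obeying all the rules, the boxes name the same table $D_0$, because $X$ is connected. The names and preferred frames define a map $\pi\colon D'\to D_0$ which respects the gluings. At each vertex this map is onto the cubes around the image vertex. The numbers of cubes agree, so it is an isomorphism of links. Hence $\pi$ is a covering. By Proposition \ref{grid} the paving $D'$ is primitive, so $D'=D$ and $k'=k$. It follows that $D_0\in\PP$.

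There are finitely many coverings from $D$ to members of $\PP$, and each involves finitely many accepting runs. For large $k$ all their names and all these runs fit into the boxes. Each covering $\pi$ then determines exactly one choice of the first four layers, and the runs in different boxes are chosen independently. Exactly $\deg\pi$ boxes have $i=1$. So $\pi$ contributes $c(D_0)^{\deg\pi}$, as required. \qed

\section{The Reshetikhin--Turaev invariants}

\subsection{The obstruction homomorphism}
We refer to \cite{BK,Tu} for modular categories and their field theories. The category $\mathcal C$ is defined over a number field \cite{ENO}. Choose a Galois number field $K\subset\mathbf C$ and an integer $N$ such that $R=\OO_K[1/N]$ contains $\DD^{\pm1}$, all $d_a^{\pm1}$, and the entries of the structure matrices of $\mathcal C$ and of their inverses, in fixed bases. We take $N$ divisible by $6$, by the discriminant of $K$, by the number of simple objects and by the order of $\kappa$. Then the evaluations of ribbon graphs whose coupons carry tree basis vectors or their duals lie in $R$. So do the values of $\tau$, which is a computable invariant.

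Fix $p\nmid N$ and an embedding of $K$ as before. In this section a \emph{$P$-manifold} is a 3-manifold, possibly disconnected, with a free action of the $p$-group $P$. Their bordism classes form the group $\Omega_3(BP)=H_3(P;\mathbf Z)$, which is killed by $|P|$. Define $t_P(M)\in G(P)$ by
\[
t_P(M)_H=\sigma_H\,\tau(M/H).
\]

\begin{proposition}\label{bound}
If $P$ acts freely on a compact $4$-manifold $W$, then the function $H\mapsto\sigma_H\bigl(\kappa^{\sg(W/H)}\tau(\partial W/H)\bigr)$ lies in $A(P)$.
\end{proposition}

\begin{proposition}\label{free}
If $\kappa=1$, then $t_P(M)\in A(P)$ for every $P$-manifold $M$. Moreover every bordism class has a representative $T$ with $t_P(T)$ invertible.
\end{proposition}

We pass from the first statement to the second by means of the following remark.

\begin{lemma}\label{obstr}
Let $t$ assign an element of $G(P)$ to each $P$-manifold, or to each equivariantly paved $P$-manifold. Assume that $t$ is multiplicative under disjoint union and has values in $A(P)$ on the zero class. Assume that each class $\xi$ has a representative $T$ with $t(T)$ invertible. Then $t(M)\in t(T)A(P)$ for all $M$ in the class $\xi$, and $o(\xi)=t(T)$ defines a homomorphism
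\[
o\colon H_3(P;\mathbf Z)\longrightarrow G(P)^\times/A(P)^\times .
\]
If $o$ is trivial, then all values of $t$ lie in $A(P)$.
\end{lemma}

\begin{proof}
Choose $T'$ in the class $-\xi$ with $t(T')$ invertible. Then $t(M)t(T')\in A(P)$ and $t(T)t(T')\in A(P)^\times$. This gives the first assertion, and the others follow from it.
\end{proof}

\subsection{The proof of Proposition \ref{bound}}
We use the chain-mail form of the Crane--Yetter sum, due to Roberts \cite{Ro}. Consider a handle decomposition of $W$ with $h_i$ handles of index $i$. A state assigns a simple object to each 2-handle. To each 1-handle it assigns a tree basis vector of $\operatorname{Hom}(1,X_1\otimes\dots\otimes X_j)$, where the $X_i$ are the objects on the strands through this handle. Put this vector on a coupon at one end of the handle, and its dual at the other end. The boundary of each 0-handle then contains a ribbon graph, and
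\begin{equation}\label{cy}
\kappa^{\sg(W)}\tau(\partial W)=\DD^{-h_0+h_1-h_2-h_3+h_4}\sum_{\text{states}}\ \prod_{\text{2-handles}}d_a\prod_{\text{0-handles}}\langle\text{graph}\rangle .
\end{equation}

To check this, suppose first that $h_3=h_4=0$. Summing over the vectors on the 1-handles of a spanning forest merges the 0-handles of each component. Every other 1-handle can be replaced by a 0-framed unknot, without changing the boundary or the signature. The Kirby colour on this unknot acts on the strands through it as $\DD^2$ times the projection onto their invariant part. So (\ref{cy}) reduces to the definition of $\tau$. Attaching a 3-handle divides $\tau(\partial W)$ by $\DD$, attaching a 4-handle multiplies it by $\DD$, and neither changes the signature. This proves (\ref{cy}).

Now choose the decomposition, the orientations of the cores and the orders of the strands on $W/P$, and lift them. The states of $W/H$ are the $H$-invariant states of $W$. The weight of a state, including the power of $\DD$, is a product over the handles. Hence Lemma \ref{polya} applies exactly as in Section 2.2. \qed

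\subsection{The proof of Proposition \ref{free}}
Since $\kappa=1$, the invariant $\tau$ extends to a field theory $V$ over $K$ on oriented cobordisms. The invariant of a mapping torus is the trace of its monodromy. We extend scalars to the fraction field of $\OO$.

\smallskip
\emph{Step 1: a good representative of a class $\xi$.} Represent $\xi$ by a connected manifold $M_0$ with a principal $P$-bundle. Choose an open book decomposition of $M_0$ with connected binding \cite{My}, whose page $F$ has large genus. Its monodromy $\phi$ preserves the holonomy $\rho\colon\pi_1F\to P$ of the bundle, where the base point lies on $\partial F$.

Let $\mathcal M$ be the stabilizer of $\rho$ in the mapping class group of $F$. It has finite index. As $P$ is nilpotent, it contains the $j$-th term of the lower central series of the Torelli group, for some $j\ge2$ depending only on $P$. By a theorem of Ershov and He \cite{EH}, such a subgroup has finite abelianization when the genus is at least $8j-4$.

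Let $F'$ be a copy of $-F$ with additional handles, on which we extend $\rho$ trivially. Put $\Sigma_0=F\cup F'$, and let $\Sigma\to\Sigma_0$ be the resulting $P$-covering. It bounds a free action on a 3-manifold. The group $\mathcal M$ lifts to $\Sigma$, acting as the identity over $F'$ and commuting with $P$. The mapping torus $T$ of $\phi$ on $\Sigma$ represents $\xi$. A bordism over $BP$ is obtained by attaching $F'\times D^2$ to $M_0\times[0,1]$ along a neighbourhood of the binding.

Put $V_H=V(\Sigma/H)$. By the Verlinde formula $\dim V_P=\sum_a(\DD/d_a)^{2h-2}$, where $h$ is the genus of $\Sigma_0$. Choose $h-1$ divisible by $|(\OO/p)^\times|$. Then $\dim V_P$ is congruent to the number of simple objects, and is prime to $p$. Proposition \ref{bound} applies to $\Sigma\times S^1$, so all $\dim V_H$ are prime to $p$.

For $g\in P$ the number $\tr(g|V_1)$ lies in $\OO$, since it is a value of $\tau$. It is a sum of $p$-power roots of unity, so it is congruent to $\dim V_1$ and is a unit. Replace $\Sigma$ by a disjoint union of $|(\OO/p^2)^\times|$ copies, with $\mathcal M$ acting on the first one. This keeps the class of $T$ and gives
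\begin{equation}\label{one}
\tr(g|V_1)\equiv1\pmod{p^2}\qquad\text{for all }g\in P.
\end{equation}

The traces of all positive and negative powers of $\phi$ on $V_H$ lie in $\OO$. So its eigenvalues are $p$-adic units. Replacing $\phi$ by $\phi^b$ multiplies the class of $T$ by $b$. With a suitable $b\equiv1\pmod{|P|}$ we keep this class and make all eigenvalues congruent to $1$. Then $t_P(T)_H\equiv\dim V_H \pmod p$, so $t_P(T)$ is invertible. This proves the second assertion of the proposition. By Lemma \ref{obstr} it remains to show that $o(\xi)=1$.

The operator $\log\phi$ is now defined on each $V_H$. Suppose that $g$ normalizes $H$. The determinant on an eigenspace of $g$ in $V_H$ is a character of $\mathcal M$, so it has finite order and its logarithm vanishes. Therefore
\begin{equation}\label{log}
\tr(g\log\phi\,|\,V_H)=0 .
\end{equation}

\smallskip
\emph{Step 2: cyclic groups.} If $P$ is cyclic, the automorphism $g\mapsto g^2$ acts on $H_3(P;\mathbf Z)$ as multiplication by $4$. It fixes every subgroup, so $o(4\xi)=o(\xi)$. As $p\ge5$, this gives $o=1$. From now on $P$ is not cyclic, and we assume the proposition for smaller groups.

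\smallskip
\emph{Step 3: reduction to one number.} The inductive hypothesis, applied to the action of $W_H$ on $T/H$, shows that $t_P(T)$ satisfies (\ref{burn}) for all $H\ne1$. The element of $A(P)$ defined by the set $P/H$ has the value $|W_H|$ at $H$, and vanishes on subgroups not conjugate into $H$. By subtracting multiples of these elements, in decreasing order of $|H|$, we find $a\in A(P)$ which agrees with $t_P(T)$ at all $H\ne1$. Its components are congruent modulo $p$, so it is invertible.

Write $t_P(T)=au$. Then $u_H=1$ for $H\ne1$. Since $u^{|P|}\in A(P)$, we have $u_1\equiv1\pmod p$. Put $\lambda=\log u_1$. It suffices to prove that $\lambda\in|P|\OO$. For then $u-1$ is a multiple of the element defined by the free orbit, so $u\in A(P)$.

\smallskip
\emph{Step 4: a larger group.} Let $q\ge|P|$ be a power of $p$, let $\Gamma=\mathbf Z/q$, and put $Q=P\times\Gamma$. The $q$-fold cyclic covering $T_q$ of $T$ and the product $T\times\Gamma$ are both $Q$-manifolds with quotient $T/P$. Their classifying maps factor through $BP\times S^1$, where their classes differ by $[\Sigma/P]\times[S^1]=0$. Hence they are bordant.

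We have $t_Q(T\times\Gamma)=\Nm(t_P(T))$, where
\[
\Nm(x)_L=\sigma_{L/(L\cap P)}\bigl(x_{L\cap P}\bigr)^{[Q:PL]}\qquad(L\le Q).
\]
The map $\Nm$ is multiplicative and continuous. It sends the element of a weighted $P$-set $Y$ to that of the $Q$-set $Y^\Gamma$ with the product weight. So it maps $A(P)$ into $A(Q)$. Step 1 applies to every $p$-group, so we may use Lemma \ref{obstr} for $Q$. It gives
\[
y=t_Q(T_q)\,\Nm(u)^{-1}\in A(Q).
\]

Let $\psi$ act as $\phi$ on $V_H$ for $H\ne1$, and as $u_1^{-1}\phi$ on $V_1$. Let $L$ be the subgroup generated by $(g,q/p^i)$. Then $L\cap P=\langle g^{p^i}\rangle$, and $T_q/L$ is the mapping torus of $g\phi^{q/p^i}$ on $\Sigma/\langle g^{p^i}\rangle$. Thus
\[
y_L=\sigma_L\tr\bigl(g\psi^{q/p^i}\,\big|\,V_{\langle g^{p^i}\rangle}\bigr).
\]
Raising elements of $Q$ to a power prime to $p$ does not change the subgroups they generate. So each of the $\nu_i$ elements of order $p^i$ in $\Gamma$ makes the same contribution to the sum in (\ref{burn}) with $H=1$. We obtain
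\[
\sum_{p^i\le q}\nu_i\sum_{g\in P}y_{\langle(g,q/p^i)\rangle}\in q|P|\,\OO .
\]

The characteristic polynomial of $\psi$ on the invariant subspace $V_1^P$ has coefficients in $\OO$. Applying (\ref{neck}) to its companion matrix gives
\[
\sum_{p^i\le q}\nu_i\sum_{g\in P}\sigma^i\tr\bigl(g\psi^{q/p^i}\,\big|\,V_1\bigr)\in q|P|\,\OO .
\]
The terms with $g^{p^i}=1$ are the same in the two sums. Hence $q|P|\OO$ contains their difference
\[
\Lambda_q(\psi)=\sum_{i\ge0}\nu_i\sum_{g^{p^i}\ne1}\Bigl(\sigma_{\langle g\rangle}\tr\bigl(g\psi^{q/p^i}\big|V_{\langle g^{p^i}\rangle}\bigr)-\sigma^i\tr\bigl(g\psi^{q/p^i}\big|V_1\bigr)\Bigr).
\]
The same argument for the bounding $Q$-manifold $\Sigma\times S^1$ gives $\Lambda_q(1)\in q|P|\OO$.

\smallskip
\emph{Step 5: the limit.} This step is modelled on Taylor's computation of Swan subgroups by the group logarithm \cite{Ta}. The range of summation in $\Lambda_q$ does not depend on $q$. As $q$ grows, $(\psi^{q/p^i}-1)/q$ tends $p$-adically to $p^{-i}\log\psi$. Take the limit of $(\Lambda_q(\psi)-\Lambda_q(1))/q$ and use (\ref{log}). We get
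\begin{equation}\label{last}
\sum_{i\ge0}\frac{\nu_i}{p^i}\,\sigma^i(\lambda m_i)\in|P|\,\OO,\qquad\text{where}\quad m_i=\sum_{g^{p^i}\ne1}\tr(g|V_1).
\end{equation}

By (\ref{one}), $m_i$ is congruent modulo $p^2$ to the number of $g$ with $g^{p^i}\ne1$. So $m_0$ is a unit. In a non-cyclic $p$-group of odd order, the number of solutions of $g^{p^i}=1$ is divisible by $p^2$ for every $i\ge1$. This is Kulakoff's theorem \cite{Ku} for $i=1$, and Frobenius' theorem for $i\ge2$. Hence $m_i\in p^2\OO$ for $i\ge1$, and the terms of (\ref{last}) with $i\ge1$ lie in $p\lambda\OO$. The sum is therefore a unit times $\lambda$. Thus $\lambda\in|P|\OO$, which ends the proof. \qed

\subsection{The proof of Theorem \ref{rt}}
We begin with (2). Note that $\gamma_+/\gamma_-=\kappa^2$. If $\kappa=1$, the covering congruences follow from Proposition \ref{free} and (\ref{burn}). Changing the sign of $\DD$ changes that of $\kappa$, and multiplies the invariant of a connected $M$ by $(-1)^{1+b_1(M)}$. This sign is the same for all quotients $M/H$, because nontrivial irreducible real representations of groups of odd order have even dimension. So the congruences also hold if $\kappa=-1$.

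Conversely assume the congruences. By Chebotarev's theorem there are infinitely many $p$ with an embedding of $K$ for which $\sigma$ induces complex conjugation. Then $\theta_a^{-p}=\theta_a$. Surgery on the unknot with framing $-p$ gives a quotient of $S^3$ by $\mathbf Z/p$, with invariant
\[
\DD^{-2}\kappa\sum_ad_a^2\theta_a^{-p}=\kappa^2\DD^{-1}.
\]
Since $\tau(S^3)=\DD^{-1}$ is real, (\ref{cong}) gives $\kappa^2\equiv1$ modulo infinitely many primes. Hence $\kappa^2=1$.

For (1) we correct $\tau$ by a combinatorial eta invariant. By Levitt and Rourke \cite{LR} there is a rational-valued function $\mu$ of oriented triangulated 3-spheres such that the signature of every closed triangulated 4-manifold is the sum of $\mu$ over its vertex links. After antisymmetrizing, $\mu$ changes sign with the orientation.

Given a 3-dimensional paving $C$, choose a triangulated 4-manifold $W$ bounded by it, with a collar equal to the second barycentric subdivision of $C\times[0,1]$. Put
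\[
\eta(C)=\sg(W)-\sum_{v\notin\partial W}\mu(\operatorname{lk}v).
\]
If two such fillings are glued, the links along the common boundary have an orientation-reversing symmetry. By additivity of the signature, $\eta(C)$ does not depend on $W$. For a covering $\widetilde W\to W$ of degree $j$ the definition gives
\begin{equation}\label{eta}
\sg(\widetilde W)-\eta(\partial\widetilde W)=j\bigl(\sg(W)-\eta(\partial W)\bigr).
\end{equation}
If $\widetilde C\to C$ is a $\mathbf Z/p$-covering, then $p$ copies of it bound. So $\eta(\widetilde C)-p\,\eta(C)$ lies in $\frac1p\mathbf Z$, and it can be computed by searching for a filling.

Consider the equivalence relation on connected pavings generated by $\mathbf Z/p$-coverings, for all $p\nmid N$. Let $C_0$ be the first paving equivalent to $C$, in a fixed enumeration, and put
\[
e(C)=\eta(C)-\frac{|C|}{|C_0|}\,\eta(C_0).
\]
Then $e(C_0)=0$, and $e(\widetilde C)-p\,e(C)=\eta(\widetilde C)-p\,\eta(C)$ for each generating covering. Following a chain of coverings from $C_0$ to $C$, we see that the denominator of $e(C)$ is prime to $N$. So $\kappa^{e(C)}$ is a well-defined integral power of $\kappa$. Enumerating such chains shows that $e$ is limit computable. Extend $e$ additively to disconnected pavings.

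For a paving $C$ with a free action of $P$ put
\[
t(C)_H=\sigma_H\bigl(\kappa^{e(C/H)}\tau(C/H)\bigr).
\]
Each component of $C/H$ is equivalent to its image in $C/P$, since subgroups of $p$-groups are subnormal. Hence, if $C$ bounds a free action on $W$, formula (\ref{eta}) holds with $e$ in place of $\eta$ for the covering $W/H\to W/P$. It follows that $\sigma_H\bigl(\kappa^{e(C/H)-\sg(W/H)}\bigr)$ does not depend on $H$. By Proposition \ref{bound}, $t(C)\in A(P)$ in this case.

Let $m$ be the order of $\kappa$. Then $t^m$ is the function $t_P$ of the Deligne power $\mathcal C^{\boxtimes m}$, whose anomaly is $1$. By Proposition \ref{free}, the function $t$ satisfies the hypotheses of Lemma \ref{obstr}, and its obstruction satisfies $o^m=1$. Also $o^{|P|}=1$ and $p\nmid m$, so $o=1$.

Thus $F(D)=\kappa^{e(D)}\tau(D)$ is limit computable and satisfies the covering congruences on $\PP$. Propositions \ref{invert} and \ref{machine} provide the state sum. \qed

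\section{The proofs of the corollaries}

\subsection{The proof of Corollary \ref{four}}
In dimension 4 the PL and smooth classifications agree. Enumerate the finite oriented simplicial complexes, and let $\iota(M)$ be the least index of a triangulation of $M$. By Pachner's theorem $\iota$ is limit computable. If $\pi_1M$ is infinite, put $f(M)=0$. Otherwise let $\chi\ge2$ be the Euler characteristic of the universal covering, and put
\[
f(M)=\bigl(2^{\chi}\,3^{\iota(M)}\bigr)!\,.
\]
This number determines $\iota(M)$, and hence $M$. Coset enumeration eventually recognizes a finite fundamental group, so $f$ is limit computable.

If $P$ acts freely on $M$, all quotients $M/H$ have the same universal covering. When this covering is compact, $|P|$ divides $\chi$, and so it divides every term of (\ref{cong}). Otherwise every term is zero. Thus $f$ satisfies the covering congruences. \qed

\subsection{The proof of Corollary \ref{hempel}}
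The Galois closure of $K$ is unramified at the primes dividing $m$, so it is linearly disjoint from the $m$-th cyclotomic field. Hence infinitely many primes $p\equiv a\pmod m$ split completely in it. For such $p$ the manifold $M_{\phi^a}=M_{\phi^p}$ is a $\mathbf Z/p$-covering of $M_\phi$, and $\sigma$ is the identity on $K$. By (\ref{cong}), the numbers $f(M_{\phi^a})$ and $f(M_\phi)$ are congruent modulo infinitely many primes. So they are equal. \qed

\end{document}
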